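# Emission duration and freeze-out hypersurface of an opaque source from two-particle correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact relations that give the duration of pion emission from a relativistic fluid, whatever the opacity of the source. For a boost-invariant fluid, the transverse flow cancels when the interference term is integrated over the pair momentum at fixed $q_{\rm side}/K_T$ and $q_{\rm long}/m_T$. For isothermal freeze-out this yields a closed formula for the duration, with upper and lower bounds from any finite range of $q_{\rm long}/m_T$. For a cylindrically symmetric source that is star-shaped in the $r$–$\tau$ plane, we prove that the spectrum and the correlation at $q_{\rm out}=0$ determine the freeze-out hypersurface, together with the temperature and the flow on it. Each of the three terms mixed in the temporal Yano-Koonin-Podgoretskiĭ (YKP) radius is then fixed separately.

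## 1. INTRODUCTION

Two-particle correlations are the most direct probe of the space-time extent of the matter produced in relativistic heavy ion collisions [1]. The duration of emission is of special interest because a first order phase transition should prolong it [2]. It is usually read from the temporal YKP radius $R_0$ [3] or from $R_{\rm out}^2-R_{\rm side}^2$. Both are distorted when the source is opaque, that is, thinner in the outward than in the sideward direction [4,5]. Morita et al. [6] found numerically that transverse flow and surface emission make a hydrodynamic source opaque, so that $R_0$ fails to give the duration at large pair momentum. The difficulty persists, and a recent study regards the duration obtained in this way as an effective scale only [7].

The longitudinal radius offers another clock [8]. With transverse flow it has been related, approximately, to the mean square emission time [4] and to a single time of maximal emission [9]. The latter relation is used in current measurements [10]. A width in time is obtained by fitting a parametrized source [11]. In $e^+e^-$ annihilation a proper time distribution has been reconstructed by assuming a very narrow correlation between position and momentum [12]. Single-particle spectra have been inverted numerically for the freeze-out surface of a purely longitudinal flow [13] and for the distribution of the fluid velocity [14].

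Here we show that the duration can be obtained exactly, with no ansatz for the hypersurface or the flow profile. Momentum-integrated yields and average phase-space densities are known to be independent of the flow [15]. We extend this cancellation to the relative momentum dependence of the correlation function and then invert the result. To our knowledge, the extension and the inversion are new. The equation of state never enters, so a first order phase transition is included.

## 2. FORMALISM

We consider a chaotic source of pions of mass $m$. In the standard smoothness and on-shell approximation [1], the spectrum and the correlation function are

$$W(K)=K^0\frac{dN}{d^3K}=\int d^4x\,S(x,K),\qquad C=1+|\Phi|^2,\qquad \Phi=\langle e^{iq\cdot x}\rangle . \tag{1}$$

Here $q$ and $K=(m_T\cosh Y,K_T,0,m_T\sinh Y)$ are the relative and average momenta, and $\langle\cdots\rangle$ is the average with the weight $S/W$. A fluid with four-velocity $U^\mu$, freezing out on a hypersurface $\Sigma$, has the source function

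$$S(x,K)=\int_\Sigma\frac{d\sigma_\mu(x')}{(2\pi)^3}\left[EU^\mu+\epsilon\,(K^\mu-EU^\mu)\right]f(E/T)\,\delta^4(x-x'),\qquad E=K\cdot U, \tag{2}$$

where $f(\omega)$ is $1/(e^\omega-1)$ or $e^{-\omega}$. The choice $\epsilon=0$ gives the source of Ref. [6], and $\epsilon=1$ gives the Cooper-Frye formula [16]. We treat both. In the YKP frame the temporal radius is [3]

$$R_0^2=(\Delta t)^2-\frac{2}{\beta_\perp}\langle\tilde x\tilde t\rangle+\frac{(\Delta x)^2-(\Delta y)^2}{\beta_\perp^2}, \tag{3}$$

with $\tilde x=x-\langle x\rangle$, $(\Delta x)^2=\langle\tilde x^2\rangle$ and $\beta_\perp=K_T/K^0$. The last term is the opacity term.

We put $t=\tau\cosh\eta$, $z=\tau\sinh\eta$, $x=r\cos\phi$, $y=r\sin\phi$ and

$$U=(\gamma\cosh Y_L,\;u\cos\phi,\;u\sin\phi,\;\gamma\sinh Y_L),\qquad \gamma=\sqrt{1+u^2},$$

with $u\ge0$ bounded. Unless stated otherwise, the source is cylindrically symmetric and boost invariant, with $Y_L=\eta$, and we take $Y=0$. Then $\Sigma$ is generated by a curve $\Gamma$ in the $r$–$\tau$ plane. We assume that $\Gamma$ is bounded and piecewise smooth, with $\tau>0$, and that $U\cdot d\sigma\ge0$. Both space-like and time-like parts are allowed.

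We use only pairs with $q=(0,0,q_y,q_z)$, which satisfy $q\cdot K=0$. The reflections $y\to-y$ and $z\to-z$ make $\Phi(q_y,q_z)$ real. It is analytic for real $q$, because $S$ has bounded support in $y$ and falls exponentially in $|z|$. Since $\Phi(0,0)=1$, the measured $C$ fixes $\Phi$, including its sign. Hence

$$G_j(a,b)=\int d^2K_T\;K_T^{2j}\,W(K_T)\,\Phi(q_y=aK_T,\;q_z=b\,m_T),\qquad j=0,1, \tag{4}$$

are observables. For close pairs, $a$ is the azimuthal opening angle and $b$ is the rapidity difference.

To evaluate Eq. (4), we go to the rest frame of a fluid element by a longitudinal boost followed by a radial one. The radial, azimuthal and longitudinal components $p_1,p_2,p_3$ of the momentum in that frame satisfy $E^2=m^2+\mathbf p^2$ and

$$\begin{aligned}K_T\cos\phi&=uE+\gamma p_1, & K_T\sin\phi&=-p_2,\\ m_T\cosh(Y-Y_L)&=\gamma E+up_1,\qquad & m_T\sinh(Y-Y_L)&=p_3 .\end{aligned} \tag{5}$$

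It follows that

$$K_T\,y=-r\,p_2,\qquad m_T\,z=-\tau\,p_3 . \tag{6}$$

Up to sign, these are the angular momentum about the beam axis and the boost-invariant variable of Białas and Czyż [17]. Neither right-hand side contains the flow. This is the reason for the scaling of $q$ in Eq. (4).

The flux factor is $K\cdot d\sigma=r\tau\,(m_T\cosh\eta\,dr-K_T\cos\phi\,d\tau)\,d\eta\,d\phi$. By Eq. (5),

$$d\sigma_\mu\left[EU^\mu+\epsilon(K^\mu-EU^\mu)\right]=(E\,dV+\epsilon\,p_1\,dA)\,\frac{d\eta\,d\phi}{2\pi}, \tag{7}$$

where $dV=2\pi r\tau(\gamma\,dr-u\,d\tau)\geq0$ and $dA=2\pi r\tau(u\,dr-\gamma\,d\tau)$. At a fixed point of $\Gamma$, Eq. (5) is a Lorentz transformation of an on-shell vector with transverse momentum $K_T$, rapidity $-\eta$ and azimuth $-\phi$. Therefore $K_T\,dK_T\,d\eta\,d\phi=d^3p/E$. All integrals converge absolutely, and we obtain

$$G_j(a,b)=\int_\Gamma\int\frac{d^3p}{(2\pi)^3}\,f\left(dV+\epsilon\frac{p_1}{E}\,dA\right)\left[(uE+\gamma p_1)^2+p_2^2\right]^j\cos(arp_2+b\tau p_3). \tag{8}$$

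For $j=0$ the term in $dA$ is odd in $p_1$ and drops out.

Now let $T$ be constant on $\Sigma$, and define the quantities of a gas at rest,

$$n=\int\frac{d^3p}{(2\pi)^3}f,\qquad \chi(\xi)=\frac1n\int\frac{d^3p}{(2\pi)^3}f\cos(\xi p_3),\qquad \mu_s=\frac1n\int\frac{d^3p}{(2\pi)^3}f\,|p_3|^s .$$

An element of $\Gamma$ emits $n\,dV$ pions per unit rapidity, so $dP=dV/\int dV$ is the distribution of the emission points. Since $f$ is isotropic, Eq. (8) becomes

$$\boxed{\;G(a,b)\equiv\frac{G_0(a,b)}{dN/dY}=\int dP(r,\tau)\;\chi\!\left(\sqrt{a^2r^2+b^2\tau^2}\right).\;} \tag{9}$$

The kernel depends on $m$ and $T$ alone. For Boltzmann statistics it is given by modified Bessel functions,

$$\chi(\xi)=\frac{\mathrm K_2\big(\tfrac mT\sqrt{1+T^2\xi^2}\big)}{(1+T^2\xi^2)\,\mathrm K_2(\tfrac mT)},\qquad \mu_1=\sqrt{\frac{2mT}{\pi}}\,\frac{\mathrm K_{5/2}(\tfrac mT)}{\mathrm K_2(\tfrac mT)},\qquad \mu_2=mT\,\frac{\mathrm K_3(\tfrac mT)}{\mathrm K_2(\tfrac mT)} . \tag{10}$$

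Each axis of Eq. (9) needs only one of the two symmetries. For a boost-invariant source of any transverse shape, we take $p_1$ along the local transverse flow and integrate over the direction of $\mathbf K_T$. Equation (7) then gains a term odd in $p_2$, which vanishes at $a=0$. Thus Eq. (9) still holds for $G(0,b)$.

For a bounded cylindrically symmetric source with arbitrary $Y_L$, the amplitude at $q=(0,0,q_y,0)$ is real for every $Y$, and the first relation in Eq. (6) still holds. We integrate over all $K$, using $d^3K/K^0=d^3p/E$. The extra flux term is odd in $p_3$ and vanishes, which gives

$$\frac1N\int\frac{d^3K}{K^0}\,W\,\Phi(q_y=aK_T)=\int dP(r)\,\chi(ar). \tag{11}$$

## 3. DISCUSSION

We begin with isothermal freeze-out at a known temperature, and denote averages over $P$ by a bar. Let $R_\perp^2=\langle y^2\rangle$ and $R_\parallel^2=\langle z^2\rangle$ be the YKP radii defined by the curvature of $C$ at $q=0$. The second order terms of Eq. (9) give the sum rules

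$$\overline{r^2}=\frac{\int d^2K_T\,W\,K_T^2R_\perp^2}{\mu_2\,dN/dY},\qquad \tau_*^2\equiv\overline{\tau^2}=\frac{\int d^2K_T\,W\,m_T^2R_\parallel^2}{\mu_2\,dN/dY}. \tag{12}$$

As a check, a Boltzmann source with $u=0$ and fixed $\tau$ has $W\propto m_T\mathrm K_1$ and $R_\parallel^2=\tau^2(T/m_T)\mathrm K_2/\mathrm K_1$, with argument $m_T/T$ [8]. Integration then reproduces $\mu_2$ of Eq. (10). With transverse flow these two expressions fail, but Eq. (12) remains exact.

The higher Taylor coefficients of Eq. (9) are nonzero known multiples of $\overline{r^{2k}\tau^{2l}}$. Polynomials in $r^2$ and $\tau^2$ are dense in the continuous functions on a compact part of the quadrant. Hence $G$ determines $P$, and with it the emitting part of $\Gamma$, whatever its shape.

The duration, $(\Delta\tau)^2=\overline{\tau^2}-\bar\tau^2$, does not require this full inversion. Let

$$D(b)=G(0,b)-\chi(b\tau_*)$$

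be the excess over an instantaneous source with the same $\tau_*$. Then

$$\boxed{\;(\Delta\tau)^2=\delta\,(2\tau_*-\delta),\qquad \delta=\frac{2}{\pi\mu_1}\int_0^\infty\frac{db}{b^2}\,D(b).\;} \tag{13}$$

Indeed, the identity $\int_0^\infty db\,(1-\cos bw)/b^2=\pi|w|/2$ gives

$$\int_0^\infty\frac{db}{b^2}\,[1-\chi(b\tau)]=\frac\pi2\,\mu_1\tau .$$

Subtracting the average of this relation over $P$ from its value at $\tau=\tau_*$, we find $\delta=\tau_*-\bar\tau$, which proves Eq. (13). The opacity and the $x$–$t$ correlation, which spoil Eq. (3), are both absent.

The integrand of Eq. (13) is never negative. To see this, we use

$$e^{-lE/T}=\frac{l}{2\sqrt\pi\,T}\int_0^\infty\frac{d\lambda}{\lambda^{3/2}}\;e^{-l^2/(4\lambda T^2)}\,e^{-\lambda(m^2+\mathbf p^2)} .$$

The Boltzmann distribution is the case $l=1$, and the Bose distribution is the sum over $l\ge1$. In both cases $\chi$ is a superposition of the Gaussians $e^{-\xi^2/4\lambda}$ with positive weights. It is therefore positive, decreasing and strictly convex as a function of $\xi^2$. Jensen's inequality gives $D(b)\ge0$, and equality at any one $b>0$ implies $\Delta\tau=0$.

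Moreover, $D(b)\le G(0,b)\le G(0,b_0)$ for $b\geq b_0$. If $\delta_0$ denotes the integral expression in Eq. (13) cut off at $b_0$, it follows that

$$\delta_0\le\delta\le\delta_0+\frac{2\,G(0,b_0)}{\pi\mu_1b_0}. \tag{14}$$

Since $\delta(2\tau_*-\delta)$ increases on $0\le\delta\le\tau_*$, any finite range of $b$ brackets the duration. The bracket closes as $b_0$ grows.

The size of the signal can be seen in the massless Boltzmann limit, where $\chi=(1+T^2\xi^2)^{-2}$. Two equal bursts at $\tau^2=\tau_*^2/2$ and $3\tau_*^2/2$ have $\Delta\tau\simeq0.26\,\tau_*$. At $b=1/(T\tau_*)$ they give $G=68/225\simeq0.30$, against $0.25$ for a single burst, for any transverse flow.

We next recover the whole source, allowing the temperature to be unknown and to vary along $\Gamma$. Suppose that $\Gamma$ is star-shaped, so that it can be parametrized by $\theta=r/\tau$ on an interval $[0,\theta_0]$. A disc at constant $\tau$ joined to a static or shrinking mantle is an example. Let $\tau(\theta)>0$ be continuous and piecewise continuously differentiable, let $T(\theta)>0$ and $u(\theta)$ be continuous, and let $V'=dV/d\theta$ be positive almost everywhere. *Then, for $m>0$, the functions $G_0$ and $G_1$ determine $\tau(\theta)$, $T(\theta)$ and $u(\theta)$ uniquely.*

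To prove this, note that Eq. (8) is the Fourier transform of a finite signed measure in the variables $w_2=rp_2$ and $w_3=\tau p_3$. So $G_j$ determines the integral of $|w_2|^\nu|w_3|^{s-\nu}$ with that measure, for all $0<\nu<s$. Writing $(p_2,p_3)=p_\perp(\cos\psi,\sin\psi)$, we have

$$|w_2|^\nu|w_3|^{s-\nu}=\theta^\nu\,\tau^s\,p_\perp^s\,|\cos\psi|^\nu|\sin\psi|^{s-\nu}. \tag{15}$$

For $j=0$ the integration over the direction of $\mathbf p$ gives a known positive constant. We therefore know

$$\int d\theta\,\theta^\nu F_s(\theta),\qquad F_s(\theta)=V'\tau^s\int_0^\infty dp\,p^{s+2}f .$$

At fixed $s$ this integral is analytic in $\mathrm{Re}\,\nu>0$, so it is known at every positive integer $\nu$. These moments determine the piecewise continuous function $F_s(\theta)$, and its support gives $\theta_0$.

At fixed $\theta$ we can write $F_s=\int_0^\infty dw\,w^{s+2}h(w)$, with

$$h(w)=\frac{V'}{\tau^3}\,f\!\left(\frac1T\sqrt{m^2+\frac{w^2}{\tau^2}}\right). \tag{16}$$

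As $F_s$ is known for all $s>0$, the uniqueness of the Mellin transform gives $h$. Its tail, $h\sim V'\tau^{-3}e^{-w/(\tau T)}$, fixes $\tau T$ and $V'\tau^{-3}$. The value $h(0)=V'\tau^{-3}f(m/T)$ then fixes $T$. Hence $\tau$, $T$ and $V'$ are known almost everywhere, and $\tau$ and $T$ are known everywhere by continuity.

The flow follows from $j=1$. The part of the weight in Eq. (8) that is even in $p_1$ is

$$(p_1^2+p_2^2)\,dV+u^2(E^2+p_1^2)\,dV+2\epsilon\,u\gamma\,p_1^2\,dA . \tag{17}$$

The first term is already known and can be subtracted. The other two do not depend on $\psi$. Repeating the argument after Eq. (15), we obtain at almost every $\theta$, and for all $s>0$, the combination

$$u^2V'+2\epsilon\,u\gamma\,\frac{dA}{d\theta}\,\frac{L_s}{J_s}, \tag{18}$$

where

$$L_s=\int d^3p\,f\,p_\perp^s\,p_1^2,\qquad J_s=\int d^3p\,f\,p_\perp^s\,(E^2+p_1^2).$$

With the weight $p_\perp^s$, the angular average of $p_1^2$ is $\mathbf p^2/(s+3)$. Since $E^2\ge\mathbf p^2$, this implies $0<L_s/J_s\le1/(s+4)$. The limit $s\to\infty$ of Eq. (18) therefore gives $u^2V'$, and hence $u$. This completes the proof.

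The source function (2) is now known. So are the duration $\Delta t$ at each $K_T$, the $x$–$t$ correlation and the opacity in Eq. (3). No data at $q_{\rm out}\neq0$ have been used, so the measured $R_0$ becomes a test of the freeze-out picture. For a general $S$ the mass-shell constraint forbids such a reconstruction [1]. Here local equilibrium and the two symmetries supply the missing information.

The opacity term can be determined even without boost invariance. We take the class of sources used in Ref. [6]: $\epsilon=0$, constant $T$, cylindrical symmetry and arbitrary $Y_L$. The Taylor coefficients of the sideward correlation give $\langle y^{2k}\rangle$ at each $K$. For any constant vector $c=(c^0,0,0,c^z)$, the first relation in Eq. (6) gives

$$\int\frac{d^3K}{K^0}\,W K_T^{2k}\langle y^{2k}\rangle\,(K\cdot c)^d=\int_\Sigma U\cdot d\sigma\;r^{2k}\int\frac{d^3p}{(2\pi)^3}\,f\,p_2^{2k}\left[E\,U\cdot c+p_1\sqrt{(U\cdot c)^2-c^2}\right]^d . \tag{19}$$

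We have used the fact that $c$ has no azimuthal component, and rotated $\mathbf p$ about the azimuthal axis. Odd powers of $p_1$ vanish. The momentum integral is thus a known polynomial of degree $d$ in $U\cdot c$, and its leading coefficient is $(2\pi)^{-3}\int d^3p\,f\,p_2^{2k}(E+p_1)^d>0$.

By induction on $d$, the data determine $\int U\cdot d\sigma\,r^{2k}(U\cdot c)^d$ for all $k$, $d$ and $c$. These integrals contain all the moments of $(r^2,U^0,U^z)$, which fix the joint distribution of $r$, $u$ and $Y_L$. The transverse source $\int dt\,dz\,S(x,K)$ depends on nothing else. The crescent-shaped source found in Ref. [6], and the term $(\Delta x)^2-(\Delta y)^2$ that invalidates $R_0$ there, are therefore determined at every $K$ by the spectrum and the sideward correlation.

The approximation in Eq. (1) can be checked for an isothermal, boost-invariant Boltzmann source with $\epsilon=1$. Take two pions with equal transverse momenta and rapidities $\pm b/2$, and keep their average momentum $K$ off shell in $I=\int d^4x\,S\,e^{iq\cdot x}$. The change of variables leading to Eq. (8) now gives the standard integral

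$$\int\frac{d^3k}{k^0}\,k^\mu e^{-B\cdot k}=4\pi m^2B^\mu\,\frac{\mathrm K_2(m\sqrt{B^2})}{B^2},\qquad B=\left(\frac\gamma T\cosh\frac b2,\;\frac uT,\;0,\;2i\tau\sinh\frac b2\right).$$

The result is

$$\int d^2K_T\,I=n\int_\Gamma\left(dV+2\pi r\tau\gamma\sinh^2\frac b2\;dr\right)\chi\!\left(2\sinh\frac b2\,\sqrt{\tau^2+\frac{\gamma^2}{4T^2}}\right). \tag{20}$$

At the relevant values $b\sim1/(\tau T)$, the corrections to Eq. (9) are of second order in $1/(2\tau T)$. They limit the time resolution to the scale $1/(2T)$, which is $0.7$ fm at $T=140$ MeV.

The other limitations are those of the source (2). It omits resonance decays, rescattering, viscous corrections and event-by-event fluctuations. These also change the shape of $C$ and must be assessed before Eq. (13) is applied to data, which we have not attempted. The integrals require the whole $K_T$ range and the actual shape of the Coulomb-corrected correlation, for which Gaussian fit radii are no substitute. The statements about time require boost invariance, which is only approximate at the SPS. For the calculation of Ref. [6] itself, only Eqs. (11) and (19) and their consequences hold exactly. Finally, the reconstruction of the whole source is a uniqueness result, and we claim no stability against noise for it.

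In summary, the transverse flow cancels exactly from a suitably scaled momentum integral of the two-pion interference term. For boost-invariant isothermal freeze-out, the duration of emission is given by Eq. (13) and bounded through Eq. (14), however opaque the source may be. For a cylindrically symmetric star-shaped source, the pion spectrum and the correlation at $q_{\rm out}=0$ determine the hypersurface, the temperature and the flow. The information on the duration that is lost in $R_0$ is thus retained in the sideward and longitudinal correlations.
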